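# Global solutions with large, discontinuous density for the compressible Navier–Stokes system with potential temperature transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness on $\mathbb R^n$, $n\ge2$, for every measurable initial density bounded above and away from zero. Only the momentum and the pressure fluctuation need to be small. Their regularity is critical and is measured in the $L^p$ scale, for any $n<p<\infty$. A second theorem allows critical low frequencies of infinite energy. Together, these results remove the smallness of the density fluctuation from the theorem of Zhai, Li and Zhou in every dimension.

## 1. Introduction

We study the system
$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho\theta)+\operatorname{div}(\rho\theta u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\mathcal Lu+\nabla P=0,\qquad P=(\rho\theta)^\gamma,
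\end{cases}\tag{1.1}
$$
where $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$, $\mu>0$, $\nu:=2\mu+\lambda>0$ and $\gamma>1$. Put
$$a=\rho-1,\qquad b=P-1,\qquad \sigma=n/2-1.$$
We use $(\rho,u,b)$ as unknowns, so that $\theta=(1+b)^{1/\gamma}/\rho$. We abbreviate the Besov spaces $B^\alpha_{r,1}$ and $\dot B^\alpha_{r,1}$ to $B^\alpha_r$ and $\dot B^\alpha_r$.

### Previous results

Zhai, Li and Zhou [17, Theorem 1.3] proved global well-posedness when
$$
\|(a_0,b_0)\|_{\dot B^\sigma_2\cap\dot B^{\sigma+1}_2}+\|u_0\|_{\dot B^\sigma_2}\ll1.\tag{1.2}
$$
Li, Ni and Wang [12] gave another proof under (1.2), together with decay rates and a low Mach number limit. Condition (1.2) makes the density continuous and uniformly close to a constant. Both papers identify the lack of dissipation of the density as an obstacle to an $L^p$ theory. To my knowledge, (1.2) is the best known condition for global well-posedness of (1.1) in critical spaces.

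For large data, weak solutions are known, without uniqueness [14]. Fan and Huang [8] obtained large strong solutions in two-dimensional bounded or periodic domains, for $W^{1,q}$ densities and the different viscosity law $\lambda=\rho^\beta$, $\beta>4/3$. For constant $\theta$ and $n=3$, Guo, Song and Yang [10] reached $p<6$ in the small-data $L^p$ theory. Merely bounded densities have been treated at critical regularity for incompressible flows [18, 7] and for pressureless flows [16, 15].

### New results

Fix $n<p<\infty$ and put $s=n/p\in(0,1)$. Throughout, $r\in\{2,p\}$ and
$$
\mathcal X_r=B^{s-1}_r\times B^s_r,\qquad \mathcal X=\mathcal X_2\cap\mathcal X_p,\qquad B^\alpha=B^\alpha_2\cap B^\alpha_p .
$$
A *solution* on $[0,T]$ is a distributional solution of (1.1) such that $\rho$ and $P$ lie between positive constants, $\rho$ is weakly continuous in time, and
$$
(\rho u,b)\in C([0,T];\mathcal X_p),\qquad u\in L^1(0,T;B^{s+1}_p).
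$$
Lemma 4 gives $u\in L^2(0,T;L^p)$, so all terms in (1.1) make sense. The data are $(\rho,\rho u,b)|_{t=0}=(\rho_0,m_0,b_0)$.

**Theorem 1 (arbitrary density).** *Let $n\ge2$ and $K\ge1$. There are $\varepsilon,C>0$, depending only on $n,p,\mu,\lambda,\gamma,K$, with the following property. If $\rho_0$ is measurable and*
$$K^{-1}\le\rho_0\le K,\qquad \varepsilon_0:=\|(m_0,b_0)\|_{\mathcal X}\le\varepsilon,$$
*then (1.1) has a unique global solution. It satisfies*
$$
\sup_{t\ge0}\Big(\|(\rho u,b)(t)\|_{\mathcal X}+\int_t^{t+1}\|u\|_{B^{s+1}}\Big)\le C\varepsilon_0
$$
*and*
$$
(2K)^{-1}\le\rho\le2K,\qquad \lim_{t\to\infty}\|(\rho u,b)(t)\|_{\mathcal X_p}=0.\tag{1.3}
$$

**Theorem 2 (critical low frequencies).** *Let $n\ge3$, $K^{-1}\le\rho_0\le K$, and let $a_0\in\dot B^\sigma_2+L^2$ have any size. There are $\varepsilon,C>0$ with the following property. Suppose*
$$m_0=\rho_0v_0+\tilde m_0,\qquad b_0=\beta_0+q_0,$$
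*where $(v_0,\beta_0)$ has spectrum in the unit ball and*
$$\varepsilon_0:=\|(v_0,\beta_0)\|_{\dot B^\sigma_2}+\|(\tilde m_0,q_0)\|_{\mathcal X}\le\varepsilon .$$
*Then (1.1) has a unique global solution. It satisfies (1.3) and*
$$
\sup_{t\ge0}\|(\rho u,b)(t)\|_{\mathcal X_p}+\int_0^\infty\|\nabla u\|_{\dot B^s_p}\,dt\le C\varepsilon_0.\tag{1.4}
$$
*Moreover, there is $\delta=\delta(n,p,\mu,\lambda,\gamma,K)>0$ such that, if $a_0=a_1+a_2$ with $\|a_1\|_{\dot B^\sigma_2}\le\delta$, then $\varepsilon$ and $C$ depend on $\rho_0$ only through $K$ and a bound for $\|a_2\|_{L^2}$.*

Such a decomposition of $a_0$ always exists: put all but the lowest frequencies into $a_2$.

**Corollary 3.** *Let $K^{-1}\le\rho_0\le K$. Assume $a_0\in\dot B^\sigma_2+L^2$ if $n\ge3$, and $a_0\in\dot B^1_2$ if $n=2$. There is $\varepsilon(\rho_0)>0$ such that (1.1) has a unique global solution whenever*
$$\|u_0\|_{\dot B^\sigma_2}+\|b_0\|_{\dot B^\sigma_2\cap\dot B^{\sigma+1}_2}\le\varepsilon(\rho_0).$$
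*The threshold is uniform for $a_0$ small in $\dot B^\sigma_2\cap\dot B^{\sigma+1}_2$.*

Thus (1.2) is a special case in every dimension. The solutions of [17, 12] belong to our uniqueness class, so they coincide with ours for such data. The improvements are as follows.

* **No smallness or regularity of the density.** Theorem 1 allows $\rho_0=1+M\mathbf 1_\Omega$ for any $M>0$ and any measurable $\Omega$. The density need not have a limit at infinity.
* **Critical $L^p$ regularity for arbitrarily large finite $p$.** For example, let $b_0=0$ and $m_0=k^\alpha\sin(kx_1)\chi(x)$, with $\chi$ a Schwartz vector field. These data are admissible for every $\alpha<1$, once $p$ and then $k$ are large. This does not conflict with the ill-posedness result [2], which concerns the critical norm of the velocity rather than the momentum.

We retain an $L^2$-based hypothesis, but it only restricts the behaviour at spatial infinity. For data supported in a fixed ball, the norms of $\mathcal X$ and $\mathcal X_p$ are equivalent.

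### Method and credit

We use the pressure formulation of [17], Lagrangian coordinates as in [5], and the effective velocity of Hoff and Haspot [11]. The $L^1$ maximal regularity argument is that of Da Prato and Grisvard [3], applied to compressible flows in [6]. For the Lamé system with rough density, such estimates are due to Xu [16]. We prove the variant we need.

For Theorem 2, we split the solution into a part with frequencies below a small number $\omega$ and an artificially damped remainder. Adding and subtracting a damping term is reminiscent of [9]. The large part $a_2$ of the density couples the two pieces with strength $\omega^\sigma\|a_2\|_{L^2}$, which is small for small $\omega$.

## 2. Linear estimates with a rough density

Constants $C,c$ depend only on $n,p,\mu,\lambda,\gamma,K$. So does the small number $\eta>0$, which we may decrease finitely many times. We write $\|\cdot\|_r$ for the $L^r$ norm. In Sections 2 and 3 we assume only $(2K)^{-1}\le\rho_0\le2K$.

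We use the embeddings $L^r\subset B^{s-1}_r\subset W^{-1,r}$ and $\dot B^{\sigma+1}_2\subset\dot B^s_p\subset L^\infty$, the fact that $\dot B^s_p$ is an algebra, and the product laws
$$
\|hf\|_{B^s_r}\le C\|h\|_{\dot B^s_p}\|f\|_{B^s_r},\qquad
\|hf\|_{\dot B^\sigma_2}\le C\|h\|_{\dot B^{\sigma+1}_2}\|f\|_{\dot B^\sigma_2};\tag{2.1}
$$
see [1]. The first law follows from the characterization by differences, Hölder's inequality, and $B^s_r\subset L^{r^*}$ with $1/r^*=1/r-1/p$.

**Lemma 4.** *For $0<\ell\le1$ and $w\in W^{1,r}$,*
$$\|w\|_r\le C\big(\ell^{-1}\|\rho_0w\|_{B^{s-1}_r}+\ell\|\nabla w\|_r\big).$$
*Consequently $\|w\|_r^2\le C\|\rho_0w\|_{B^{s-1}_r}\|w\|_{W^{1,r}}$.*

*Proof.* For a nonnegative mollifier $\phi_\ell$,
$$
\frac{|w(x)|}{2K}\le(\phi_\ell*\rho_0)(x)|w(x)|\le|\phi_\ell*(\rho_0w)(x)|+2K\int\phi_\ell(y)|w(x)-w(x-y)|\,dy .
$$
Take $L^r$ norms, and then optimize in $\ell$. ∎

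Let $M=1-\mathcal L$. It is an isomorphism $W^{2,r}\to L^r$ and $B^{s+1}_r\to B^{s-1}_r$.

**Lemma 5.** *For $m_0\in B^{s-1}_r$ and $f\in L^1(0,T;B^{s-1}_r)$, the problem*
$$\partial_t(\rho_0w)+Mw=f,\qquad (\rho_0w)(0)=m_0$$
*has a unique solution with $\rho_0w\in C([0,T];B^{s-1}_r)$ and $w\in L^1B^{s+1}_r$. Uniformly in $T$,*
$$\|\rho_0w\|_{L^\infty B^{s-1}_r}+\|w\|_{L^1B^{s+1}_r}\le C\big(\|m_0\|_{B^{s-1}_r}+\|f\|_{L^1B^{s-1}_r}\big).$$
*The solution operators for $r=2$ and $r=p$ agree on common data.*

*Proof.* Let $A=\rho_0^{-1}M$ on $L^r$, with domain $W^{2,r}$. We first show that
$$\|(\zeta+A)^{-1}\|_{L^r\to L^r}\le C(1+|\zeta|)^{-1}\qquad(\operatorname{Re}\zeta\ge0).\tag{2.2}$$
After dilation by $(1+|\zeta|)^{1/2}$, it suffices to invert $\mathfrak c-\mathcal L:W^{2,r}\to L^r$ uniformly, where $\mathfrak c$ is a dilate of $(1+\zeta\rho_0)/(1+|\zeta|)$. We have $|\mathfrak c|\le2K$. For one choice of $\mathfrak e=1\pm i$, we also have $\operatorname{Re}(\mathfrak e\mathfrak c)\ge(2K)^{-1}$. Since
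$$\langle-\mathcal Lw,w\rangle\ge\min(\mu,\nu)\|\nabla w\|_2^2,$$
the Lax–Milgram lemma solves $(\mathfrak c-\mathcal L)w=f$ in $H^2$ for $f\in L^2$.

Let $w$ be a solution in $H^2$ or $W^{2,r}$, and put $\psi_y(x)=e^{-\kappa|x-y|}$. Take the scalar product of the equation with $\psi_y^2w$, multiply by $\mathfrak e$, and take real parts. Commuting the weight with the derivatives costs at most $C\kappa\|\psi_yw\|_{H^1}^2$. Hence $\|\psi_yw\|_2\le C\|\psi_yf\|_2$ for a small fixed $\kappa$. Interior regularity for the constant-coefficient system $-\mathcal Lw=f-\mathfrak cw$ now gives
$$
\|w\|_{W^{2,r}(B(y,1))}\le C\big(\|f\|_{L^r(B(y,2))}+\|\psi_yf\|_2\big).
$$
Take the $L^r$ norm in $y$, and apply Young's inequality in $L^{r/2}$ to $e^{-2\kappa|\cdot|}*|f|^2$. This yields $\|w\|_{W^{2,r}}\le C\|f\|_r$. Density of $L^2\cap L^r$ gives surjectivity. This proves (2.2), and also the consistency of the resolvents for $r=2,p$.

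Thus $e^{-tA}$ is analytic and exponentially decaying. Put $\vartheta=(1+s)/2$. The semigroup is bounded and strongly continuous on $B^{s+1}_r=(L^r,W^{2,r})_{\vartheta,1}$, and this space has the equivalent norm $\int_0^\infty t^{-\vartheta}\|Ae^{-tA}z\|_r\,dt$ [13, §2.2]. By Fubini's theorem and the bound $\|A^2e^{-tA}z\|_r\le Ct^{-1}\|Ae^{-tA/2}z\|_r$,
$$
\int_0^\infty\|Ae^{-\tau A}z\|_{B^{s+1}_r}\,d\tau\le C\int_0^\infty t^{1-\vartheta}\|A^2e^{-tA}z\|_r\,dt\le C\|z\|_{B^{s+1}_r}.
$$
Finally set $z=M^{-1}(\rho_0w)$, so that $w=Az$. The problem becomes $z'+Az=M^{-1}f$, $z(0)=M^{-1}m_0$. Duhamel's formula gives all the assertions. ∎

Let $E_r(I)$ be the space of pairs $W=(w,q)$ with $(\rho w,q)\in C(I;\mathcal X_r)$ and finite norm
$$
\|W\|_{E_r(I)}=\sup_I\|(\rho w,q)\|_{\mathcal X_r}+\int_I\big(\|w\|_{B^{s+1}_r}+\|q\|_{B^s_r}\big).
$$
Here $\rho$ is the density of the system under consideration. In the next lemma and in Lagrangian coordinates, it is $\rho_0$. Put $E=E_2\cap E_p$.

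**Lemma 6.** *For $(m_0,q_0)\in\mathcal X_r$ and $(f,g)\in L^1(0,T;\mathcal X_r)$, the system*
$$\partial_t(\rho_0w)-\mathcal Lw+\nabla q=f,\qquad\partial_tq+\gamma\operatorname{div}w=g\tag{2.3}$$
*has a unique solution $W\in E_r([0,T])$ with $(\rho_0w,q)(0)=(m_0,q_0)$. The solutions for $r=2,p$ agree on common data. With $\mathcal D=\|(m_0,q_0)\|_{\mathcal X_r}+\|(f,g)\|_{L^1\mathcal X_r}$,*
$$\|W\|_{E_r}\le Ce^{CT}\mathcal D,\tag{2.4}$$
$$\|W\|_{E_r}\le C\big(\mathcal D+\|W\|_{L^1L^r}\big).\tag{2.5}$$

*Proof.* Given $\tilde W$, use Lemma 5 to solve $\partial_t(\rho_0w)+Mw=f+\tilde w-\nabla\tilde q$, and then integrate the equation for $q$. For $T\le1$, Lemma 4 with $\ell=\sqrt T$ gives
$$\|W\|_{E_r}\le C\mathcal D+C\sqrt T\,\|\tilde W\|_{E_r}.$$
This affine map is a contraction for small $T$. Iterating in time gives existence, uniqueness and (2.4).

For (2.5), put $R=(1-\nu\Delta)^{-1}$ and $z=w+\nabla Rq$. Since $M\nabla R=\nabla$ and $-\nu\Delta R=1-R$,
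$$
\partial_t(\rho_0z)+Mz=f+w+\rho_0\nabla R(g-\gamma\operatorname{div}w),
$$
$$
\partial_tq+\tfrac\gamma\nu q=g-\gamma\operatorname{div}z+\tfrac\gamma\nu Rq .
$$
Because $L^r\subset B^{s-1}_r$, the first right side has $B^{s-1}_r$ norm at most $C(\|f\|_{B^{s-1}_r}+\|(w,g)\|_r)$. Lemma 5 therefore bounds $\rho_0z$ in $L^\infty B^{s-1}_r$ and $z$ in $L^1B^{s+1}_r$ by the right side of (2.5). The second equation then bounds $q$ in $(L^\infty\cap L^1)B^s_r$, since $\|Rq\|_{B^s_r}\le C\|q\|_r$. Returning to $w=z-\nabla Rq$ proves (2.5). ∎

## 3. Lagrangian coordinates and local theory

Let $(\rho,u,b)$ be a solution on $[0,T]$. Since $u\in L^1C^1_b$, it has a flow $X$ of $C^1$ diffeomorphisms. Write $\bar f=f\circ X$, $\Gamma=DX-\mathrm{Id}$ and $J=\det DX$. Uniqueness for the continuity equation gives
$$J\bar\rho=\rho_0,\qquad J^\gamma(1+\bar b)=1+b_0.\tag{3.1}$$
In particular, $\rho P^{-1/\gamma}$ is constant along trajectories.

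Suppose now that
$$\int_0^T\|\nabla u\|_{\dot B^s_p}\,dt\le\eta.\tag{3.2}$$
Then $|\Gamma|\le1/2$. By real interpolation, $f\mapsto\bar f$ and its inverse are uniformly bounded for the norms of $B^s_r$ and $\dot B^s_p$. The same holds for $f\mapsto J\bar f$ on $B^{s-1}_r$: interpolate between $L^r$ and $W^{-1,r}$, where this map is the adjoint of composition with $X^{-1}$. By density, these operators are strongly continuous in time.

From $\partial_t\Gamma=D\bar u=\overline{Du}(\mathrm{Id}+\Gamma)$ and Gronwall's lemma we get
$$\sup_t\|\Gamma\|_{\dot B^s_p}\le\int_0^T\|D\bar u\|_{\dot B^s_p}\le C\eta.$$
Since $\rho_0\bar w=J\,\overline{\rho w}$ and $D\bar w=\overline{Dw}(\mathrm{Id}+\Gamma)$, it follows that $\|\bar W\|_{E_r}\approx\|W\|_{E_r}$, uniformly in $T$.

For $W=(w,q)\in E_p$, consider the linear system
$$
\begin{cases}
\partial_t(\rho w)+\sum_j\partial_j(\rho u_jw)-\mathcal Lw+\nabla q=f,\\
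\partial_tq+u\cdot\nabla q+\gamma\operatorname{div}w=g,
\end{cases}\tag{3.3}
$$
where $u\cdot\nabla q$ means $\operatorname{div}(uq)-q\operatorname{div}u$. Let $\mathbb S=\mu Dw+((\mu+\lambda)\operatorname{div}w-q)\mathrm{Id}$. Changing variables in the weak formulation shows that (3.3) is equivalent to
$$
\partial_t(\rho_0\bar w)=\operatorname{div}\big(J\bar{\mathbb S}(\mathrm{Id}+\Gamma)^{-\mathsf T}\big)+J\bar f,\qquad
\partial_t\bar q+\gamma\operatorname{tr}\overline{Dw}=\bar g .
$$
Indeed, test functions composed with $X^{\pm1}$ have compact support, bounded gradient and time derivative in $L^2_{t,x}$. They are admissible by mollification, because $u,w\in L^2L^p$.

Hence $\bar W$ solves (2.3) with right side $(J\bar f,\bar g)+\mathcal R(\Gamma)\bar W$, where
$$
\mathcal R(\Gamma)\bar W=\Big(\operatorname{div}\big(k_1(\Gamma)D\bar w+k_2(\Gamma)\bar q\big),\ k_3(\Gamma)D\bar w\Big).
$$
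The $k_i$ are tensor-valued rational functions vanishing at $0$. Expanding them in power series and using (2.1) gives
$$\|\mathcal R(\Gamma)\bar W\|_{L^1\mathcal X_r}\le C\eta\|\bar W\|_{E_r}.\tag{3.4}$$

Put $\mathcal Z=(L^2\cap L^p)\times B^s$.

**Proposition 7.** *Assume (3.2). Let $W\in E([0,T])$ solve (3.3) with $(f,g)\in L^1\mathcal Z$. Then, uniformly in $T$,*
$$
\|W\|_{E_r}\le C\|(\rho w,q)(0)\|_{\mathcal X_r}+C\int_0^T\big(\|f\|_r+\|g\|_{B^s_r}+\|W\|_r\big),\tag{3.5}
$$
$$
\|W\|_{E}\le C\|(\rho w,q)(0)\|_{\mathcal X}+C\int_0^T\big(\|(f,g)\|_{\mathcal Z}+\|W\|_2\big).\tag{3.6}
$$
*Moreover, $w\in C([t_0,T];L^2)\cap L^2(t_0,T;H^1)$ for every $t_0>0$, and*
$$
\frac12\frac d{dt}\int\rho|w|^2+\langle-\mathcal Lw,w\rangle=\int(q\operatorname{div}w+f\cdot w).\tag{3.7}
$$

*Proof.* Apply (2.5) to $\bar W$ and absorb (3.4). This gives (3.5). To get (3.6), sum over $r$ and use $\|W\|_p\le\kappa\|W\|_{B^s_p}+C_\kappa\|W\|_2$ with $\kappa$ small.

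For the last assertion, choose $t_0$ with $\bar w(t_0)\in L^2$; almost every $t_0$ has this property. Put
$$\Phi=\bar w-\nabla\bar q+\operatorname{div}(k_2(\Gamma)\bar q)+J\bar f\in L^1B^{s-1}_2\cap(L^1L^2+L^2H^{-1}).$$
On $[t_0,T]$, the function $\bar w$ is a fixed point of the map $h\mapsto\tilde h$ defined by
$$\partial_t(\rho_0\tilde h)+M\tilde h=\operatorname{div}(k_1(\Gamma)Dh)+\Phi,\qquad\tilde h(t_0)=\bar w(t_0).$$
This map is a contraction on $L^1B^{s+1}_2$ by Lemma 5. It is also a contraction on $L^2H^1$, by the usual variational theory with pivot space $L^2(\rho_0\,dy)$. The two solution operators are given by the same Duhamel formula. Therefore the fixed point lies in $L^2H^1$ and is the variational solution. Its energy identity is (3.7) in Lagrangian coordinates. ∎

For $U=(u,b)$, set
$$[U]_T=\int_0^T\|\nabla u\|_{\dot B^s_p}+\sup_{[0,T]}\|b\|_{\dot B^s_p}.$$

**Proposition 8.**

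1. *If $\|(m_0,b_0)\|_{\mathcal X_p}\le\eta$, there is a solution on $[0,1]$ with $\|U\|_{E_p}\le C\|(m_0,b_0)\|_{\mathcal X_p}$. If the data also lie in $\mathcal X_2$, with any size, then $\|U\|_{E_2}\le C\|(m_0,b_0)\|_{\mathcal X_2}$.*
2. *Two solutions with the same $\rho_0$ and with $[U_i]_T\le\eta$ satisfy*
$$\|\bar U_1-\bar U_2\|_{E_p([0,T])}\le C_T\|(m_{0,1}-m_{0,2},\,b_{0,1}-b_{0,2})\|_{\mathcal X_p},$$
*where each solution is composed with its own flow.*

*Proof.* By (3.1), $U$ solves (3.3) with $f=0$ and $g=-\gamma b\operatorname{div}u$. Thus $\bar U$ solves (2.3) with right side
$$
\mathcal Q(\bar U)=\mathcal R(\Gamma)\bar U-\Big(0,\ \gamma\bar b\operatorname{tr}\big(D\bar u(\mathrm{Id}+\Gamma)^{-1}\big)\Big),\qquad\Gamma=\int_0^tD\bar u .
$$
Conversely, suppose $\bar U\in E_p$ solves this problem with $[\bar U]_T$ small. Then $X=y+\int_0^t\bar u$ is a $C^1$ diffeomorphism, and the second equation integrates to $J^\gamma(1+\bar b)=1+b_0$. Setting $\bar\rho=\rho_0/J$ and changing variables back gives a solution of (1.1).

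Suppose $[\bar U_i]_T\le C\eta$, and let $d(t)=\|\bar U_1-\bar U_2\|_{E_r([0,t])}$. Then $\|(\Gamma_1-\Gamma_2)(t)\|_{B^s_r}\le Cd(t)$. Apply (2.1), always putting the difference in $B^s_r$ and the other factors in $\dot B^s_p$. This gives
$$
\|\mathcal Q(\bar U_1)-\mathcal Q(\bar U_2)\|_{L^1(0,t;\mathcal X_r)}\le C\eta\Big(d(t)+\int_0^td(\tau)\,d\tau\Big).\tag{3.8}
$$
The integral accounts for the term $(k_2(\Gamma_1)-k_2(\Gamma_2))\bar b_2$.

Since $\mathcal Q(0)=0$, (2.4) and (3.8) show that the Picard iterates starting from $0$ stay in a small ball of $E_p([0,1])$ and converge there. For data in $\mathcal X_2$, the same estimates with $r=2$ give convergence in $E_2$. This proves part 1.

For part 2, (2.5), (3.8) and Lemma 4 give
$$d(t)\le Cd(0)+C(\eta+\ell)d(t)+C\ell^{-1}\int_0^td .$$
Fix $\ell$ small and apply Gronwall's lemma. ∎

**Lemma 9.** *There is $\eta_0>0$ with the following property. Suppose a solution on $[0,T]$ satisfies $K^{-1}\le\rho_0\le K$ and $\sup_t\|(\rho u,b)\|_{\mathcal X_p}\le\eta_0$. Then $(2K)^{-1}\le\rho\le2K$, the solution is the only one with its data, and it extends to $[0,T+1]$. If it lies in $E$, so does the extension.*

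*Proof.* The density bound holds because $\rho P^{-1/\gamma}$ is transported and $\|b\|_\infty\le C\eta_0$. Suppose another solution agrees with ours up to time $t_0$. On a short interval starting at $t_0$, both satisfy the hypothesis of Proposition 8(2), by continuity of $b$ and integrability of $\nabla u$. They therefore agree there, which proves uniqueness. The extension is given by Proposition 8(1) at time $T$. ∎

## 4. Proof of Theorem 1

Let $N(t)=\|(\rho u,b)(t)\|_{\mathcal X}$ and $N_p(t)=\|(\rho u,b)(t)\|_{\mathcal X_p}$. Proposition 8 gives a solution with $\|U\|_{E([0,1])}\le C\varepsilon_0$. Choose $t_0\in(0,1)$ with $\|U(t_0)\|_2\le C\varepsilon_0$.

Let $L\ge1$ be a constant to be fixed below. Suppose the solution lies in $E([0,T])$, with $T\ge1$, and that
$$\|U\|_{E(I)}\le\eta_1\quad\text{for all intervals }I\subset[0,T]\text{ with }|I|\le L.\tag{4.1}$$
Here $\eta_1$ is small and independent of $L$.

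**Energy.** The function $H(P)=1+(P-\gamma P^{1/\gamma})/(\gamma-1)$ satisfies $H(P)\approx b^2$ near $P=1$, and $\gamma PH'-H=b$. By (3.1), $\frac d{dt}\int H(P)=-\int b\operatorname{div}u$. Adding (3.7), which applies on subintervals, gives
$$\sup_{[t_0,T]}\|U\|_2^2+\int_{t_0}^T\|\nabla u\|_2^2\le C\varepsilon_0^2.\tag{4.2}$$

**Critical norms.** Apply Proposition 7 on $I=[t_1,t_2]$, $|I|\le L$, with $f=0$ and $g=-\gamma b\operatorname{div}u$. The term $\|g\|_{L^1B^s_r}\le C\eta_1\|U\|_{E_r}$ can be absorbed. We obtain
$$
\|U\|_{E(I)}\le C_1\Big(N(t_1)+\int_I\|U\|_2\Big),\qquad\int_IN\le C_1\|U\|_{E(I)},\tag{4.3}
$$
with $C_1\ge1$ independent of $L$. The same inequalities hold with $E_p$, $N_p$ and $\|U\|_p$.

Fix $L=2C_1^3$. If $I=[t,t+L]\subset[0,T]$, there is $\tau\in I$ with
$$N(\tau)\le C_1^2L^{-1}\Big(N(t)+\int_I\|U\|_2\Big).$$
Apply (4.3) again on $[\tau,t+L]$, and argue in the same way for $N_p$. This gives
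$$
N(t+L)\le\tfrac12N(t)+C\int_t^{t+L}\|U\|_2,\qquad
N_p(t+L)\le\tfrac12N_p(t)+C\int_t^{t+L}\|U\|_p.\tag{4.4}
$$
By (4.2) and the estimate on $[0,1]$, the first integral is at most $C\varepsilon_0$. Hence $N(kL)\le C\varepsilon_0$ for every integer $k\ge0$ with $kL\le T$. Then (4.3) improves (4.1) to $\|U\|_{E(I)}\le C\varepsilon_0$. For small $\varepsilon$, continuity in $T$ and Lemma 9 give a unique global solution with the stated bounds.

**Decay.** Split into low, middle and high frequencies, and use Bernstein's inequality with $p>2$. For every $\kappa>0$, this gives
$$
\|u\|_{B^s_p}\le\kappa\|u\|_{B^{s+1}}+C_\kappa\|\nabla u\|_2,\qquad
\|b\|_p\le\kappa\|b\|_{B^s}+C_\kappa\|\nabla b\|_{H^{-2}}.\tag{4.5}
$$
By (4.2) and the first inequality, for each fixed $S$,
$$e_S(t):=\int_t^{t+S}\big(\|u\|_{B^s_p}+\|\nabla u\|_2\big)\longrightarrow0\qquad(t\to\infty).$$
For $t\ge t_0$, the momentum equation and (4.2) give $\|\int_t^{t+S}\nabla b\,\|_{H^{-1}}\le C+Ce_S(t)$. The equation
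$$\partial_tb=-\operatorname{div}(bu)-(\gamma+(\gamma-1)b)\operatorname{div}u$$
gives $\|b(\tau)-b(t)\|_{H^{-1}}\le Ce_S(t)$ for $\tau\in[t,t+S]$. Therefore $\limsup_{t\to\infty}\|\nabla b(t)\|_{H^{-2}}\le C/S$ for every $S$.

By (4.5), $\|b(t)\|_p\to0$. Hence the last integral in (4.4) tends to zero. Since $N_p$ is bounded, (4.4) forces $N_p(t)\to0$. ∎

## 5. A damped system

For $0<\omega\le1$, let $\Pi$ be the Fourier multiplier with symbol $\mathbf 1_{|\xi|\le\omega}$. It is essential that the constant in the next result does not depend on $\omega$.

**Proposition 10.** *Let $(\rho,u,b)$ be a solution satisfying (3.2) and $(2K)^{-1}\le\rho\le2K$. Assume $\|u(t)\|_\infty\le\eta+h(t)$, where $h\geq0$ and $\int_0^Th\le1$. Let $W\in E([0,T])$ solve (3.3) with right side $(f,g)-\omega^2\Pi W$. Then, uniformly in $\omega$ and $T$,*
$$
\omega^2\|W\|_{E([0,T])}\le C\mathcal D,\qquad\mathcal D:=\|(\rho w,q)(0)\|_{\mathcal X}+\int_0^T\|(f,g)\|_{\mathcal Z}.
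$$

*Proof.* Since $\|\Pi W\|_{\mathcal Z}\le C\|W\|_2$, estimate (3.6) gives
$$\|W\|_{E([0,t])}\le C\Big(\mathcal D+\int_0^t\|W\|_2\Big).\tag{5.1}$$
Lemma 4 and Gronwall's lemma then give $\|W\|_{E([0,t])}\le C\mathcal D$ for $t\le1$. We may therefore assume $T>1$ and choose $t_0\in(0,1)$ with $\|W(t_0)\|_2\le C\mathcal D$.

For $t\ge t_0$, put $\mathcal F=\|(f,g)\|_2\|W\|_2+\|\nabla u\|_\infty\|W\|_2^2$. Combine (3.7) with the $L^2$ identity for $q$, and use $\omega\|(1-\Pi)w\|_2\le\|\nabla w\|_2$. We get
$$
\frac12\frac d{dt}\int\Big(\rho|w|^2+\frac{q^2}\gamma\Big)+c\big(\|\nabla w\|_2^2+\omega^2\|w\|_2^2+\omega^2\|\Pi q\|_2^2\big)\le C\mathcal F.\tag{5.2}
$$

To control $(1-\Pi)q$, define $\mathcal B=\omega^2\nabla(-\Delta)^{-1}(1-\Pi)$. On $L^2$ we have
$$
\|\mathcal B\|\le\omega,\qquad\|\nabla\mathcal B\|,\ \|\mathcal B\operatorname{div}\|\le\omega^2,\qquad-\operatorname{div}\mathcal B=\omega^2(1-\Pi),\qquad\Pi\mathcal B=\mathcal B\Pi=0.
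$$
On $[t_0,T]$, both $\rho w$ and $q$ lie in $L^\infty L^2$ and have time derivatives in $L^1H^{-1}$. Spatial mollification therefore justifies the identity
$$
\begin{aligned}
\frac d{dt}\int\rho w\cdot\mathcal Bq+\omega^2\|(1-\Pi)q\|_2^2
={}&\Big\langle\mathcal Lw-\sum_j\partial_j(\rho u_jw)+f,\ \mathcal Bq\Big\rangle\\
&+\int\rho w\cdot\mathcal B\big(g-\gamma\operatorname{div}w-\operatorname{div}(uq)+q\operatorname{div}u\big).
\end{aligned}
$$
The right side is at most
$$C\omega^2\big(\|\nabla w\|_2\|q\|_2+\|w\|_2^2+\|u\|_\infty\|W\|_2^2\big)+C\mathcal F .$$

Add $\kappa$ times this inequality to (5.2), with $\kappa$ small and independent of $\omega$. The functional
$$y^2=\frac12\int\Big(\rho|w|^2+\frac{q^2}\gamma\Big)+\kappa\int\rho w\cdot\mathcal Bq$$
is uniformly equivalent to $\|W\|_2^2$. Young's inequality and the smallness of $\eta$ give
$$(y^2)'+c\omega^2y^2\le C\|(f,g)\|_2\,y+C\big(h+\|\nabla u\|_\infty\big)y^2 .$$
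Divide by $y$ and use Gronwall's lemma to obtain $\omega^2\int_{t_0}^Ty\le C\mathcal D$. Inserting this in (5.1) completes the proof. ∎

## 6. Proof of Theorem 2

Now $\sigma>0$. Constants $C$ remain independent of $\omega$ and $\delta$, while $C_\omega$ may depend on $\omega$. Define
$$
\|f\|_Y=\inf_{f=f_1+f_2}\big(\|f_1\|_{\dot B^\sigma_2}+\omega^\sigma\|f_2\|_2\big)+\omega^\sigma\|f\|_\infty .
$$
Bernstein's inequality and (2.1) give
$$\|\Pi f\|_{\dot B^\sigma_2}+\omega^\sigma\|(1-\Pi)f\|_{L^2\cap L^\infty}\le C\|f\|_Y,\tag{6.1}$$
$$\|fh\|_Y\le C\|f\|_Y\|h\|_{\dot B^{\sigma+1}_2}.\tag{6.2}$$
For functions $V$ with spectrum in the unit ball, $\|V\|_{\dot B^{\alpha'}_2}\le C\|V\|_{\dot B^\alpha_2}$ when $\alpha'\ge\alpha$. In particular,
$$\|V\|_{B^{s+1}_p}\le C\|V\|_{\dot B^{\sigma+1-s}_2}\le C\|V\|_{\dot B^\sigma_2}.\tag{6.3}$$

The number $\delta\le1$ will be fixed in Step 3, independently of $\omega$. Write $a_0=a_1+a_2$ as in the theorem, and choose $\omega$ so that $\omega^\sigma(\|a_2\|_2+K)\le\delta$. Then
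$$\|a_0\|_Y\le2\delta.\tag{6.4}$$
We may assume that $V_0=(v_0,\beta_0)$ satisfies $\Pi V_0=V_0$. Indeed, moving $(\rho_0(1-\Pi)v_0,(1-\Pi)\beta_0)$ into $(\tilde m_0,q_0)$ multiplies $\varepsilon_0$ by at most $C_\omega$.

In Steps 1–3 we also assume $V_0\in L^2$, without using the size of this norm. The data then lie in $\mathcal X$ and, by (6.3), are small in $\mathcal X_p$. Proposition 8 provides a local solution $U\in E$.

### Step 1. Splitting the solution

Given a solution $U\in E([0,T])$, define $V=(v,\beta)$ and $W=(w,q)=U-V$ by $V(0)=V_0$ and
$$
\begin{aligned}
\partial_tv-\mathcal Lv+\nabla\beta&=\Pi(F+\omega^2w),& F&=-a\,\partial_tv-\rho u\cdot\nabla v,\\
\partial_t\beta+\gamma\operatorname{div}v&=\Pi(G+\omega^2q),& G&=-u\cdot\nabla\beta-\gamma b\operatorname{div}u.
\end{aligned}\tag{6.5}
$$
The operator multiplying $\partial_tv$ is $\Pi\rho$, which is uniformly positive on $\Pi L^2$. Thus (6.5) is a linear ordinary differential equation for $V$ in $\Pi L^2$, with coefficients and source integrable in time. It has a unique solution $V\in W^{1,1}(0,T;\Pi L^2)$.

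By subtraction, $W\in E([0,T])$ solves (3.3) with data $(\tilde m_0,q_0)$ and right side
$$(1-\Pi)(F,G)-\omega^2\Pi W.$$
Set $\Lambda=\Lambda_V+\Lambda_W$, where
$$
\Lambda_V=\sup_{[0,T]}\|V\|_{\dot B^\sigma_2}+\int_0^T\big(\|V\|_{\dot B^{\sigma+2}_2}+\|\partial_tv\|_{\dot B^{\sigma+1}_2}\big),\qquad
\Lambda_W=\omega^{\sigma+2}\|W\|_{E([0,T])}.
$$
Then $\Lambda$ is continuous in $T$, and $\Lambda(0)\le C\varepsilon_0$.

Assume $\Lambda\le\eta_2$, where $\eta_2$ is small depending on $\omega$ and $\delta$. Then $\|b\|_\infty$ is small, so $(2K)^{-1}\le\rho\le2K$. By (6.3),
$$\sup_{[0,T]}\|(\rho u,b)\|_{\mathcal X_p}+\int_0^T\|\nabla u\|_{\dot B^s_p}\le C_\omega\Lambda.\tag{6.6}$$
Thus Lemma 9 applies. So does Proposition 10, with $h=\|w\|_\infty$.

### Step 2. The density stays small in $Y$

Write $P^{\pm1/\gamma}=1+z_1+z_2$ with $z_1=(1+\beta)^{\pm1/\gamma}-1$. Then $|z_2|\le C|q|$, and the composition estimate [1, Theorem 2.61] gives $\|z_1\|_{\dot B^\sigma_2\cap\dot B^{\sigma+1}_2}\le C\Lambda$. If $|f|\le2K$, then (6.2) yields
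$$
\|(1+f)P^{\pm1/\gamma}-1\|_Y=\|f+fz_1+z_1+(1+f)z_2\|_Y\le C\|f\|_Y+C_\omega\Lambda.\tag{6.7}
$$
We take $\eta_2$ so small that each term $C_\omega\Lambda$ in this step is at most $\delta$.

The function $\varphi=\rho P^{-1/\gamma}-1$ is transported by $u$. By (6.4) and (6.7), $\|\varphi(0)\|_Y\le C\delta$. Let $\psi$ solve
$$\partial_t\psi+v\cdot\nabla\psi=0,\qquad\psi(0)=\Pi\varphi(0).$$
The standard transport estimates [1, Chapter 3] give
$$
\|\psi(t)\|_{\dot B^\sigma_2}+\|\nabla\psi(t)\|_\infty\le C\|\psi(0)\|_{\dot B^\sigma_2}\exp\Big(C\int_0^t\|\nabla v\|_{\dot B^{n/2}_2}\Big)\le C\delta .
$$
Next, $(\partial_t+u\cdot\nabla)(\varphi-\psi)=-w\cdot\nabla\psi$. Since $J\approx1$, this implies
$$
\omega^\sigma\|(\varphi-\psi)(t)\|_2\le C\omega^\sigma\|(1-\Pi)\varphi(0)\|_2+C_\omega\Lambda\le C\delta .
$$
The norm $\|\varphi\|_\infty$ is conserved, so $\|\varphi(t)\|_Y\le C\delta$. Applying (6.7) once more gives
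$$\sup_{[0,T]}\|a\|_Y\le C\delta.\tag{6.8}$$

### Step 3. Closing the estimate

Put
$$
\mathcal S=\int_0^T\Big(\|\Pi(F,G)\|_{\dot B^\sigma_2}+\omega^\sigma\|(1-\Pi)(F,G)\|_{\mathcal Z}\Big).
$$
Proposition 10 gives $\Lambda_W\le C(\varepsilon_0+\mathcal S)$.

For $|\xi|\le1$, the Fourier propagator of the left side of (6.5) is bounded by $Ce^{-c|\xi|^2t}$. This classical estimate [4] follows by differentiating $|\hat v|^2+|\hat\beta|^2/\gamma+\kappa\operatorname{Re}\langle i\xi\hat\beta,\hat v\rangle$ with $\kappa$ small. Apply Duhamel's formula on dyadic blocks, and read off $\partial_tv$ from (6.5). Since $\|\Pi W\|_{\dot B^\sigma_2}\le C\omega^\sigma\|W\|_2$, we obtain $\Lambda_V\le C(\varepsilon_0+\mathcal S+\Lambda_W)$. Therefore
$$\Lambda\le C(\varepsilon_0+\mathcal S).\tag{6.9}$$

We now estimate $\mathcal S$. By (6.2) and (6.8), $\|\rho v\|_Y\le C\|v\|_{\dot B^\sigma_2}$, and hence
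$$
\|F\|_Y\le C\delta\|\partial_tv\|_{\dot B^{\sigma+1}_2}+C\|v\|_{\dot B^\sigma_2}\big(\|v\|_{\dot B^{\sigma+2}_2}+\|w\|_{L^2\cap L^\infty}\big).
$$
By (6.1), the contribution of $F$ to $\mathcal S$ is at most $C\delta\Lambda+C_\omega\Lambda^2$.

Write $G=G_1+G_2$, where
$$
G_1=-v\cdot\nabla\beta-\gamma\beta\operatorname{div}v,\qquad
G_2=-w\cdot\nabla\beta-\gamma q\operatorname{div}v-\gamma(\beta+q)\operatorname{div}w.
$$
The product laws (2.1) give
$$
\|G_1\|_{\dot B^\sigma_2}\le C\|V\|_{\dot B^\sigma_2}\|V\|_{\dot B^{\sigma+2}_2},
$$
$$
\|G_2\|_{B^s}\le C\big(\|V\|_{\dot B^\sigma_2}+\|q\|_{B^s}\big)\big(\|w\|_{B^{s+1}}+\|q\|_{B^s}\big).
$$
The spectrum of $G_1$ lies in $\{|\xi|\le2\omega\}$, so $\|(1-\Pi)G_1\|_{B^s}\le C_\omega\|G_1\|_{\dot B^\sigma_2}$. Also, $\Pi$ is bounded from $L^2$ to $B^s\cap\dot B^\sigma_2$. Thus $G$ contributes at most $C_\omega\Lambda^2$ to $\mathcal S$.

Estimate (6.9) now reads
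$$\Lambda\le C\varepsilon_0+C_*\delta\Lambda+C_\omega\Lambda^2,$$
where $C_*$ is independent of $\omega$ and $\delta$. Choose first $\delta\le1/(4C_*)$, then $\omega$ as above, then $\eta_2$, and finally $\varepsilon$. We obtain $\Lambda\le C\varepsilon_0\le\eta_2/2$. Continuity in $T$ and Lemma 9 give a global solution, and (6.6) gives (1.4).

We record one more bound. By interpolation, $V$ is bounded in $L^{2/(1-s)}(\mathbb R_+;\dot B^{\sigma+1-s}_2)$. Also, $(\rho w,q)$ is bounded in $(L^1\cap L^\infty)(\mathbb R_+;\mathcal X_p)$. With $N_p$ as in Section 4, (6.3) gives
$$\|N_p\|_{L^{2/(1-s)}(\mathbb R_+)}\le C_\omega\varepsilon_0.\tag{6.10}$$

### Step 4. General data

Replace $V_0$ by $V_0^k=\mathbf 1_{|D|>1/k}V_0\in L^2$, keeping $\rho_0,\tilde m_0,q_0$ fixed. This does not increase $\varepsilon_0$. By (6.3), the resulting data converge to $(m_0,b_0)$ in $\mathcal X_p$.

The corresponding solutions $U^k$ satisfy (1.4) and (6.10) uniformly in $k$. By Proposition 8(2), the sequence $\bar U^k$ is Cauchy in $E_p([0,T])$ for every $T$. By (3.8), its limit solves the Lagrangian problem, and therefore gives a global solution of (1.1).

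The norms in (1.4) and (6.10) are uniformly equivalent to their Lagrangian counterparts, so both bounds pass to the limit. Lemma 9 gives uniqueness and the density bounds.

Finally, Proposition 8(1) and uniqueness imply $N_p(t)\le CN_p(\tau)$ for $t\geq1$ and $t-1\le\tau\le t$. Together with (6.10), this gives $N_p(t)\to0$. ∎

## 7. Proof of Corollary 3

Let $n=2$. By (2.1),
$$\|\rho_0u_0\|_{\dot B^0_2}\le C(1+\|a_0\|_{\dot B^1_2})\|u_0\|_{\dot B^0_2}.$$
Since $\dot B^0_2\subset B^{s-1}$ and $\dot B^0_2\cap\dot B^1_2\subset B^s$, Theorem 1 applies.

Let $n\ge3$. Put $(v_0,\beta_0)=\mathbf 1_{|D|\le1}(u_0,b_0)$, $w_0=u_0-v_0$ and $q_0=b_0-\beta_0$. Then $q_0\in B^{n/2}_2\subset B^s$ and $w_0\in B^\sigma_2\subset L^2$. In particular, $\rho_0w_0\in B^{s-1}_2$.

For $2\le k\le p$ we have
$$B^{n/2-n/k}_{2,1}\subset L^k\subset B^{s-n/k}_{p,\infty}.$$
Hence multiplication by $\rho_0$ maps the first space into the last, with norm at most $CK$. Real interpolation between two exponents $k$ on either side of $n$ gives
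$$\|\rho_0w_0\|_{B^{s-1}_p}\le CK\|w_0\|_{B^\sigma_2}.$$
Theorem 2 now applies with $\tilde m_0=\rho_0w_0$. When $a_0$ is small in $\dot B^\sigma_2\cap\dot B^{\sigma+1}_2$, we may take $K=2$ and $a_2=0$, so the threshold is uniform. ∎
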